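\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newcommand{\T}{\mathbb{T}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\Ent}{\operatorname{Ent}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\op}{\overline{\psi}}
\newcommand{\oE}{\overline{E}}
\newcommand{\oI}{\overline{I}}

\title{Sharp relaxation time for the adaptive biasing force Fokker-Planck equation and uniform in time convergence of its particle system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
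We prove that the projected adaptive biasing force equation relaxes as fast as the dynamics biased by the exact free energy, up to polynomial factors, with no mixing assumption on the conditional measures. We deduce the exact Arrhenius exponent of the method, and an error bound for the multiple replica algorithm which is uniform in time and polynomial in all parameters. Without the projection, the method can be exponentially slower. The proofs rest on a nonlinear entropy dissipation inequality, obtained by tilting the solution with its own bias error.
\end{abstract}

\section{Introduction}

The subject of this paper is the long-time behaviour of the Fokker-Planck equation
\begin{equation}\label{fp}
\left\{
\begin{aligned}
\partial_t\psi&=\dv\big(\nabla V\psi+\beta^{-1}\nabla\psi\big)-\dv_x\big((\Pi\phi_\psi)\psi\big)&&\text{in }(0,\infty)\times\T^n,\\
\psi(0,\cdot)&=\psi_0&&\text{in }\T^n.
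\end{aligned}
\right.
\end{equation}
Here $\T=\R/\mathbb Z$, $V$ is the potential and $\beta>0$ is the inverse temperature. Points are written $z=(x,y)\in\T^m\times\T^{n-m}$ with $1\le m<n$, and $x$ is the reaction coordinate. The nonlocal term is the conditional mean force
\[
\phi_\psi(x)=\frac{1}{\op(x)}\int_{\T^{n-m}}\nabla_xV(x,y)\psi(x,y)\,dy,\qquad \op(x)=\int_{\T^{n-m}}\psi(x,y)\,dy .
\]
We allow two choices of $\Pi$. In the \emph{projected case}, $\Pi$ is the orthogonal projection of $L^2(\T^m,\R^m)$ onto gradients; for $m=1$ it subtracts the mean. In the \emph{unprojected case}, $m=1$ and $\Pi$ is the identity. The latter is the equation whose well-posedness was proved by Alrachid, Leli\`evre and Talhouk \cite{ALT}.

Equation \eqref{fp} is the mean-field form of the adaptive biasing force (ABF) method \cite{DP,HC}. The projection was introduced in \cite{AL} to reduce the variance. The method aims at the free energy $A$ and the biased probability density $\mu$,
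\[
A(x)=-\beta^{-1}\log\int_{\T^{n-m}}\e^{-\beta V(x,y)}dy,\qquad \mu=\e^{-\beta(V-A)} .
\]
If $A$ were known, one would use the \emph{ideal dynamics}, namely \eqref{fp} with $\nabla A$ in place of $\Pi\phi_\psi$. Its relative entropy $H(\psi|\mu)=\int\psi\log(\psi/\mu)$ decays like $\e^{-2Rt/\beta}$, where $R$ is the logarithmic Sobolev constant of $\mu$. The basic question on ABF is how much is lost by having to learn $A$ during the simulation.

\medskip

Leli\`evre, Rousset and Stoltz \cite{LRS} proved exponential convergence at a rate governed by $R_{\rm cond}$, the worst logarithmic Sobolev constant of the conditional measures $\mu(x,\cdot)$. The projected case was treated in \cite{AL,LMM}. A rate involving $R$ appears in \cite[Theorem 3]{LMM}, provided that $R_{\rm cond}$ is large enough. But $R_{\rm cond}$ is exponentially small in $\beta$ as soon as $V(x,\cdot)$ has two wells for a single value of $x$, and ABF is observed to work in such multiple channel situations \cite{MCL}. Leli\`evre and Minoukadeh \cite{LM} explained this for a model with two channels, assuming conditional inequalities inside each channel and a large enough spectral gap for a reduced operator. The constant $R$ also plays a role in \cite{LLM}, for a different algorithm which adapts the potential. Finally, the approximation by finitely many replicas was justified by Jourdain, Leli\`evre and Roux \cite{JLR} on bounded time intervals, with a constant which is exponential in the inverse regularization parameters.

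We show that $R$ alone determines the efficiency of the projected method, and that the upper bound survives with finitely many replicas. We use the following hypotheses.
\begin{itemize}
\item[{$[\mathcal H_1]$}] $V$ and $\psi_0$ belong to $C^\infty(\T^n)$, $\psi_0>0$ and $\int\psi_0=1$.
\item[{$[\mathcal H_2]$}] For every smooth positive function $f$ on $\Omega\times\T^{n-m}$,
\[
\Ent_\mu(f):=\int f\log\frac{f}{\int f\mu}\,\mu\le\frac1{2R}\int|\nabla\log f|^2f\mu .
\]
In the projected case $\Omega=\T^m$. In the unprojected case $\Omega=[x_0,x_0+1]$ for some $x_0$, and $f$ need not be periodic in $x$.
\end{itemize}
Hypothesis $[\mathcal H_2]$ always holds for some $R>0$; it only gives a name to this constant. We set
\[
L=1+\beta\|\nabla_xV\|_\infty+\big(\beta\|\nabla_x^2V\|_\infty\big)^{1/2},\qquad H_0=H(\psi_0|\mu).
\]
For instance, $H_0\le\beta(\max V-\min V)$ if $\psi_0=1$. Our first result says that, after a polynomial delay, ABF converges at the ideal rate.

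\begin{theorem}\label{th1}
Assume $[\mathcal H_1]$ and $[\mathcal H_2]$. There is a constant $C$, depending only on $m$, with the following property. Let $\theta\in(0,1/2]$ and
\[
T_\theta=C\,\frac{\beta}{R}\,\theta^{-m-3}L^{m+1}(H_0+L^2).
\]
Then the solution of \eqref{fp} satisfies, for all $t\ge T_\theta$,
\[
H(\psi(t)|\mu)+\beta^2\|\Pi\phi_{\psi(t)}-\nabla A\|_2^2\le\exp\Big(-2(1-\theta)\frac R\beta(t-T_\theta)\Big).
\]
\end{theorem}

The main ingredient is the next inequality. Vectors of $\R^m$ are identified with vectors of $\R^m\times\{0\}\subset\R^n$, and we write
\[
D(\psi)=\int_{\T^n}\Big|\nabla\log\frac\psi\mu-\beta(\Pi\phi_\psi-\nabla A)\Big|^2\psi,\qquad
E(\psi)=H(\psi|\mu)-\int_{\T^m}\op\log\op .
\]

\begin{proposition}\label{key}
Assume that $V$ is smooth and that $[\mathcal H_2]$ holds. There is $c_*\in(0,10^{-3}]$, depending only on $m$, such that the following holds for $\theta\in(0,1]$ and $\eta=c_*\theta^{m+3}L^{-m-1}$. Every smooth positive probability density $\psi$ with $\|\op-1\|_1\le\eta$ satisfies
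\[
D(\psi)\ge2R\,\e^{-\theta}\min\big(E(\psi),\eta\big).
\]
\end{proposition}

The proof in \cite{LRS} keeps only the derivatives in $y$ in the dissipation $D$, which is why $R_{\rm cond}$ appears there. Proposition~\ref{key} uses the whole of $D$. The second result shows that $R$ is the right quantity.

\begin{definition}[Relaxation time and critical depth]\
\begin{itemize}
\item[(i)] The relaxation time $\tau_\beta$ is the infimum of the times $T$ such that $H(\psi(T)|\mu)\le\frac12H(\psi_0|\mu)$ for all $\psi_0$ satisfying $[\mathcal H_1]$ and $\op_0=1$.
\item[(ii)] The critical depth of $U\in C(\T^n)$ is
\[
\mathfrak d(U)=\sup_{z,z'}\Big(\inf_{p}\max_{p}U-U(z)-U(z')+\min U\Big),
\]
where $p$ runs over the continuous paths from $z$ to $z'$.
\end{itemize}
\end{definition}

\begin{theorem}\label{th2}
Consider the projected case with $V\in C^\infty(\T^n)$, and let $R_\beta$ be the best constant in $[\mathcal H_2]$.
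\begin{itemize}
\item[(i)] There is $C_V$ such that $C_V^{-1}\beta^{-3}\le R_\beta(1+\tau_\beta)\le C_V\beta^{m+4}$ for all $\beta\ge1$.
\item[(ii)] With $U(x,y)=V(x,y)-\min_{y'}V(x,y')$, one has
$\displaystyle\lim_{\beta\to\infty}\beta^{-1}\log(1+\tau_\beta)=\mathfrak d(U)$.
\end{itemize}
\end{theorem}

Thus the projected method removes metastability if and only if $\mathfrak d(U)=0$. This criterion fails without the projection, and the torus has to be cut in $[\mathcal H_2]$ in that case.

\begin{proposition}\label{ex}
Let $n=2$, $m=1$ and $V(x,y)=-\cos(2\pi x)\cos^2(2\pi y)-\sin(2\pi x)\cos(2\pi y)$. Then $\mathfrak d(U)=0$, so that $\tau_\beta\le\e^{o(\beta)}$ in the projected case. For large $\beta$, one has $R_{\rm cond}\le\e^{-\beta/2}$, and $\tau_\beta\ge\e^{\beta/2}$ in the unprojected case.
\end{proposition}

We turn to the algorithm with $N$ replicas, using a kernel estimator of the type studied in \cite{JLR}. For $\alpha\in(0,1)$, let $K=\alpha+(1-\alpha)k_{\alpha^2}$, where $k_\varepsilon$ is the periodized centered Gaussian density with covariance $\varepsilon^2\mathrm{Id}$ on $\T^m$. For a probability measure $\nu$ on $\T^n$, set
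\[
\Phi[\nu](x)=\frac{\int K(x-x')\nabla_xV(x',y')\,\nu(dx'dy')}{\int K(x-x')\,\nu(dx'dy')},\qquad B[\nu]=\Pi\Phi[\nu].
\]
The replicas $Z^i=(X^i,Y^i)$ start independently with law $\psi_0$ and solve
\begin{equation}\label{part}
dZ^i_t=\big(-\nabla V(Z^i_t)+B[\nu^N_t](X^i_t)\big)dt+\sqrt{2\beta^{-1}}\,dW^i_t,\qquad\nu^N_t=\frac1N\sum_{i=1}^N\delta_{Z^i_t},
\end{equation}
where the $W^i$ are independent Brownian motions. Let $\Psi_t$ be their joint density.

\begin{theorem}\label{th3}
Assume $[\mathcal H_1]$ and $[\mathcal H_2]$. There are $a,\gamma,C>0$, depending only on $m$, such that for $N\ge2$, $\alpha=N^{-a}$, $\Lambda=C(L/R)^C$ and all $t\ge0$,
\[
\frac1NH(\Psi_t|\mu^{\otimes N})+\beta^2\,\E\|B[\nu^N_t]-\nabla A\|_2^2\le\Lambda(1+H_0)\Big(\e^{-t/(\beta\Lambda)}+N^{-\gamma}\Big).
\]
\end{theorem}

For fixed $m$, a precision $\epsilon$ is therefore reached, and kept for all later times, with $N$ and $t$ polynomial in $\beta$, $L$, $H_0$, $1/R$ and $1/\epsilon$. The dimension $n$ enters only through $L$, $H_0$ and $R$. We have not optimized the exponents in Theorem~\ref{th3}, and we do not determine the Arrhenius exponent in the unprojected case.

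\medskip

Several tools come from earlier work. The splitting of the entropy into a marginal and a conditional part follows \cite{LRS}, and the first case in the proof of Proposition~\ref{key} is a bounded perturbation argument in the manner of \cite{HS}. A logarithmic Sobolev inequality under marginal constraints was proved, under other assumptions, in \cite{CLP}. In the proof of Theorem~\ref{th3} we condition one replica on half of the others. This is in the spirit of finite de Finetti theorems \cite{DF} and of \cite{La}. The use of the Fisher information of the particle system as a source of regularity follows \cite{FHM}.

Section~\ref{s2} collects notations and standard facts. Section~\ref{s3} contains the proofs of Proposition~\ref{key} and Theorem~\ref{th1}. Theorem~\ref{th2} and Proposition~\ref{ex} are proved in Section~\ref{s4}, and Theorem~\ref{th3} in Section~\ref{s5}.

\section{Notations and preliminaries}\label{s2}

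Replacing $V$ by $\beta V$ and $t$ by $t/\beta$, we assume that $\beta=1$. This leaves $\mu$, $R$, $L$ and $H_0$ unchanged. Then $F:=\nabla_xV$ satisfies $|F|\le L$ and $|\nabla_xF|\le L^2$. Moreover $\overline\mu=1$, $\nabla A=\phi_\mu$ and $\nabla_x\log\mu=\nabla A-F$. The letters $c$ and $C$ denote positive constants depending only on $m$, and $\|\cdot\|_p$ is the $L^p$ norm for the Lebesgue measure.

To a smooth positive probability density $\psi$ we associate
\[
\rho=\op,\qquad s=\nabla\log\frac\psi\mu,\qquad g=\phi_\psi-\nabla A,\qquad b=\Pi g,\qquad u=g-b .
\]
For both choices of $\Pi$, we have $b=\Pi\phi_\psi-\nabla A$, $\dv u=0$ and $\int b\cdot u=0$. Since $|g|\le2L$ and $\Pi$ is bounded on $L^p$,
\begin{equation}\label{cz}
\|b\|_p+\|u\|_p\le C_pL,\qquad1<p<\infty .
\end{equation}
Let $e(x)$ be the relative entropy of $\psi(x,\cdot)/\rho(x)$ with respect to $\mu(x,\cdot)$. We write $H=H(\psi|\mu)$, $\delta=\|\rho-1\|_1$ and
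\[
E=\int e\rho,\quad\oE=\int\rho\log\rho,\quad I=\int|s|^2\psi,\quad\oI=\int\frac{|\nabla\rho|^2}{\rho},\quad D=\int|s-b|^2\psi,
\]
so that $H=E+\oE$. Pinsker's inequality gives $|g|^2\le2L^2e$, hence
\begin{equation}\label{pinsker}
\int|g|^2\rho\le4L^2\min(E,1).
\end{equation}
The $x$-component $s_x$ of $s$ satisfies
\begin{equation}\label{score}
\int s_x\psi\,dy=\nabla\rho+\rho g,\qquad\text{and therefore}\qquad\oI\le2I+8L^2\min(E,1).
\end{equation}
It follows that $\int b\cdot(s-b)\psi=\int b\cdot(\nabla\rho+\rho u)$. Using $\int u\cdot\nabla\rho=\int b\cdot u=0$, we obtain
\begin{equation}\label{diss}
\int s\cdot(s-b)\,\psi=D+\mathcal R,\qquad\mathcal R:=\int g\cdot\nabla\rho+\int(\rho-1)\,b\cdot u .
\end{equation}
Equation \eqref{fp} reads $\partial_t\psi=\dv(\psi(s-b))$. Along a solution we thus have
\begin{equation}\label{evol}
\partial_t\rho=\Delta\rho+\dv(\rho u),\qquad\frac{d\oE}{dt}=-\oI,\qquad\frac{dH}{dt}=-D-\mathcal R .
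\end{equation}

The next two lemmas are standard. Their proofs are given in the Appendix.

\begin{lemma}\label{wp}
Under $[\mathcal H_1]$, \eqref{fp} has a unique smooth solution, which is global and positive. Let $h_0$ be smooth with $\int h_0\mu=0$, and let $\psi_0=\mu(1+\varepsilon h_0)$. Then, for each $T$, $\psi=\mu(1+\varepsilon h)+O(\varepsilon^2)$ uniformly on $[0,T]\times\T^n$, where $\mu h$ is the smooth solution of the equation linearized at $\mu$, with $h(0)=h_0$.
\end{lemma}

\begin{lemma}\label{nash}
Under $[\mathcal H_1]$, $\|\rho(t)-1\|_\infty\le C(1+t^{-m/2})\e^{-4\pi^2t}$ for all $t>0$. If $\rho(0)=1$, then $\rho(t)=1$ for all $t$.
\end{lemma}

We also use the following known results. The Poincar\'e constant $\lambda$ of $\mu$ is the best constant in $\lambda\Var_\mu(k)\le\int|\nabla k|^2\mu$.
\begin{itemize}
\item[(a)] The logarithmic Sobolev constant of the Lebesgue measure is $4\pi^2$ on a unit torus and $\pi^2$ on a unit interval. Logarithmic Sobolev inequalities tensorize, and $R\le\lambda$ \cite[Chapter 5]{BGL}. Since $\overline\mu=1$, we get $R\le\lambda\le4\pi^2$ and $\oI\ge8\pi^2\oE\ge2R\oE$.
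\item[(b)] If $H\le C_1I+C_2$ for all densities $\psi$, then $\mu$ satisfies a logarithmic Sobolev inequality on $\T^n$ with $R^{-1}\le2C_1+(1+C_2)/\lambda$ \cite[Proposition 5.1.3]{BGL}.
\item[(c)] If $U$ is smooth on a torus, the Poincar\'e constant $\lambda_\beta$ of the probability measure proportional to $\e^{-\beta U}$ satisfies $\beta^{-1}\log\lambda_\beta\to-\mathfrak d(U)$ as $\beta\to\infty$ \cite{HKS}.
\end{itemize}

\section{Entropy dissipation and long-time convergence}\label{s3}

The bias error $b$ is the gradient of a function $G$ on $\Omega$. We apply $[\mathcal H_2]$ to $\e^{-G}\psi/\mu$. If $G$ is almost constant, this controls $E$. If it is not, the marginal of $\e^{-G}\psi$ is far from uniform, and this forces a definite amount of dissipation.

\subsection{Proof of Proposition~\ref{key}}

Let $G$ be the smooth function on $\Omega$ with $\nabla G=b$ and $\min G=0$. Set $w=\e^{-G}\le1$ and $f=w\psi/\mu$. Then
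\[
\int|\nabla\log f|^2f\mu=\int|s-b|^2w\psi\le D,\qquad\Ent_\mu(f)=\int ew\rho+\Ent_{dx}(w\rho).
\]
Hence $[\mathcal H_2]$ gives
\begin{equation}\label{tilt}
\int ew\rho+\Ent_{dx}(w\rho)\le\frac D{2R},
\end{equation}
and both terms on the left are nonnegative.

\textbf{First case: $\max G\le\theta$.} Then $w\ge\e^{-\theta}$, and \eqref{tilt} yields $D\ge2R\e^{-\theta}E$.

\textbf{Second case: $\max G>\theta$.} By \eqref{cz} with $p=m(m+1)$ and Morrey's inequality,
\[
|G(x)-G(x')|\le CL|x-x'|^{m/(m+1)} .
\]
So there is $c_0\in(0,1)$, depending only on $m$, such that $G$ varies by at most $\theta/4$ on every cube of volume $\sigma=c_0(\theta/L)^{m+1}$ in $\Omega$. We take $c_*=c_0/1000$, that is $\eta=\theta^2\sigma/1000$.

Let $Q_0$ and $Q_1$ be such cubes, containing respectively a minimum point and a maximum point of $G$. Then $w\ge\e^{-\theta/4}$ on $Q_0$ and $w\le\e^{-3\theta/4}$ on $Q_1$, so the cubes are disjoint. Since $\delta\le\eta$, the masses $M_i=\int_{Q_i}w\rho$ satisfy $M_i\le2\sigma$ and
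\[
M_0-M_1\ge\big(\e^{-\theta/4}-\e^{-3\theta/4}\big)\sigma-\delta\ge\frac{\theta\sigma}5-\eta\ge\frac{\theta\sigma}6 .
\]
Let $\ell=\int w\rho$. We use $p\log(p/\ell)-p+\ell\ge(\sqrt p-\sqrt\ell)^2$, and then the triangle inequality in $L^2(Q_i)$:
\[
\Ent_{dx}(w\rho)\ge\sum_{i=0}^1\int_{Q_i}\big(\sqrt{w\rho}-\sqrt\ell\big)^2\ge\sum_{i=0}^1\big(\sqrt{M_i}-\sqrt{\ell\sigma}\big)^2\ge\frac12\big(\sqrt{M_0}-\sqrt{M_1}\big)^2 .
\]
The last quantity is at least $\frac12(\theta\sigma/6)^2/(8\sigma)=\theta^2\sigma/576\ge\eta$. By \eqref{tilt}, $D\ge2R\eta$. \qed

\subsection{Proof of Theorem~\ref{th1}}

By Lemma~\ref{nash}, there is $t_0\ge1$, depending only on $m$, such that $\frac12\le\rho\le\frac32$ for $t\ge t_0$.

\textbf{First step: the remainder.} Let $t\ge t_0$. By the Cauchy-Schwarz inequality and \eqref{pinsker},
\[
\Big|\int g\cdot\nabla\rho\Big|\le2L\big(\oI\min(E,1)\big)^{1/2}.
\]
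The Sobolev-Poincar\'e inequality gives $\|\rho-1\|_{2+2/m}\le C\oI^{1/2}$. Also $\|b\|_2^2\le\|g\|_2^2\le8L^2\min(E,1)$ and $\|u\|_{2m+2}\le CL$. H\"older's inequality then yields
\begin{equation}\label{rem}
|\mathcal R|\le CL^2\big(\oI\min(E,1)\big)^{1/2},\qquad t\ge t_0 .
\end{equation}

\textbf{Second step: a uniform bound on $H$.} Let $q=2m/(2m-1)$. For $t\le t_0$, Lemma~\ref{nash} gives $\|\rho\|_q\le\|\rho\|_\infty^{1/(2m)}\le Ct^{-1/4}$, so that
\[
\frac{dH}{dt}=-\int s\cdot(s-b)\psi\le\frac14\int|b|^2\rho\le\frac14\|\rho\|_q\|b\|_{4m}^2\le CL^2t^{-1/4}.
\]
For $t\ge t_0$, we have $dH/dt\le CL^2\oI^{1/2}$ by \eqref{rem}, and $\int_t^{t+1}\oI\le\oE(t)\le C\e^{-8\pi^2t}$. Therefore
\begin{equation}\label{unif}
H(t)\le H_0+CL^2\qquad\text{for all }t\ge0 .
\end{equation}

\textbf{Third step: a Lyapunov function.} Let $\theta\le1/4$, and let $\eta$ be as in Proposition~\ref{key}. Since $\min(E,1)\le\min(E,\eta)/\eta$, \eqref{rem} and Young's inequality give
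\[
|\mathcal R|\le2\theta R\min(E,\eta)+M'\,\oI,\qquad M'=\frac{CL^4}{\theta R\eta}.
\]
Set $M=(M'+1)/\theta$ and $\mathcal L=H+M\oE=E+(M+1)\oE$. By Lemma~\ref{nash}, there is a time $t_1\ge t_0$ with $t_1\le C\log(2+M/\eta)$, after which $\delta\le\eta$ and $M\oE\le1$. Since $M/\eta\le C(R\eta)^{-4}$, we have $t_1\le C/(R\eta)$.

Note that $M-M'\ge(1-\theta)(M+1)$ and $\oI\ge2R\oE$. For $t\ge t_1$, \eqref{evol} and Proposition~\ref{key} thus give
\[
\frac{d\mathcal L}{dt}\le-2R(\e^{-\theta}-\theta)\min(E,\eta)-(M-M')\oI\le-2R(1-2\theta)\min(\mathcal L,\eta).
\]
By \eqref{unif}, $\mathcal L(t_1)\le H_0+CL^2$. Hence $\mathcal L\le\eta$ at time $T=C(H_0+L^2)/(R\eta)$, and
\[
H(t)\le\mathcal L(t)\le\eta\,\e^{-2R(1-2\theta)(t-T)},\qquad t\ge T .
\]
Finally $\|b\|_2^2\le8L^2H$ and $(1+8L^2)\eta\le1$. The theorem follows on replacing $\theta$ by $\theta/2$. \qed

\begin{remark}
One always has $E\le I/(2R_{\rm cond})$ and $\oE\le\oI/(2\pi^2)$, also for densities on the cut torus. By \eqref{score}, $[\mathcal H_2]$ then holds in both cases with $R^{-1}\le C(1+L^2/R_{\rm cond})$. Up to polynomial factors, Theorem~\ref{th1} therefore covers the situations where $R_{\rm cond}$ is not small.
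\end{remark}

\section{Lower bounds and low temperature limit}\label{s4}

In this section we keep the rescaled time, so that the relaxation time is $\widehat\tau=\tau_\beta/\beta$, and we write the rescaled potential as $\beta V$ with $\beta\ge1$. Constants $c_V$ and $C_V$ may depend on $V$. In particular $L\le C_V\beta$. For a smooth function $k$, let $\langle k\rangle(x)$ and $\Var_x(k)$ be its mean and variance under $\mu(x,\cdot)$.

\subsection{The linearized equation}

Define the quadratic form
\[
\mathcal E(k)=\int\big|\nabla k-\Pi\langle\nabla_xk\rangle\big|^2\mu=\int|\nabla k|^2\mu-\|\Pi\langle\nabla_xk\rangle\|_2^2 .
\]

\begin{lemma}\label{lin}
For both choices of $\Pi$ and every $k\in C^\infty(\T^n)$, one has $\int\Var_x(k)\,dx\le3\widehat\tau\,\mathcal E(k)$.
\end{lemma}

\begin{proof}
Neither side changes if a function of $x$ is added to $k$. We may thus assume that $\langle k\rangle=0$ and $\int k^2\mu=1$. We apply Lemma~\ref{wp} with $h_0=k$. The marginal of $\psi$ remains equal to $1$, so $\langle h(t)\rangle=0$. Differentiating this relation in $x$ gives $\langle Fh\rangle=\langle\nabla_xh\rangle$. The linearized equation is therefore
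\[
\mu\,\partial_th=\dv\big(\mu(\nabla h-\Pi\langle\nabla_xh\rangle)\big).
\]
In other words, $\int v\,\partial_th\,\mu=-\mathcal E(h,v)$ for all smooth $v$, where $\mathcal E(\cdot,\cdot)$ is the symmetric bilinear form associated with $\mathcal E$. The function $\mathcal N(t)=\int h(t)^2\mu$ satisfies
\[
\mathcal N'=2\int h\,\partial_th\,\mu=-2\mathcal E(h),\qquad\mathcal N''=4\int(\partial_th)^2\mu .
\]
Hence $\mathcal N\mathcal N''\ge(\mathcal N')^2$. So $\log\mathcal N$ is convex, and $\mathcal N(t)\ge\e^{-2t\mathcal E(k)}$.

Now $H(\psi(t)|\mu)=\frac12\varepsilon^2\mathcal N(t)+O(\varepsilon^3)$. If the entropy is halved at time $T$ for all initial data with uniform marginal, then $\mathcal N(T)\le1/2$. Thus $2T\mathcal E(k)\ge\log2>2/3$.
\end{proof}

\subsection{Proof of Theorem~\ref{th2}}

We have $|\log\mu|+|\nabla\log\mu|\le C_V\beta$. The logarithmic Sobolev inequality for the Lebesgue measure therefore gives, for every density $\psi$,
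\begin{equation}\label{defect}
H\le\int\psi\log\psi+C_V\beta\le C_V(I+\beta^2).
\end{equation}
By (a) and (b), the Poincar\'e constant $\lambda$ of $\mu$ satisfies
\begin{equation}\label{rl}
\lambda^{-1}\le R_\beta^{-1}\le C_V\beta^2\lambda^{-1}.
\end{equation}

\textbf{Upper bound.} If $\op_0=1$, then $\rho=1$, $\mathcal R=0$, $H=E$ and $dH/dt=-D$. Moreover $I=D+\|b\|_2^2\le D+4L^2$. By \eqref{defect}, $H\le C_V'(D+\beta^2)$ for some $C_V'\ge1$. If $H\ge2C_V'\beta^2$, this gives $D\ge H/(2C_V')$. Otherwise, Proposition~\ref{key} with $\theta=1$ gives $D\ge c_VR_\beta\beta^{-m-3}H$. Since $R_\beta\le4\pi^2$, the last inequality holds in both cases. Hence $\widehat\tau\le C_V\beta^{m+3}/R_\beta$.

\textbf{Lower bound.} Let $k$ be smooth. By Lemma~\ref{lin}, $\int\Var_x(k)\,dx\le3\widehat\tau\int|\nabla k|^2\mu$. From $\nabla\langle k\rangle=\langle\nabla_xk\rangle-\langle(k-\langle k\rangle)F\rangle$ we get
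\[
|\nabla\langle k\rangle|^2\le2\langle|\nabla k|^2\rangle+2L^2\Var_x(k).
\]
The Poincar\'e inequality on $\T^m$ then yields
\[
\Var_\mu(k)\le\int\Var_x(k)\,dx+\frac1{4\pi^2}\|\nabla\langle k\rangle\|_2^2\le C(1+L^2\widehat\tau)\int|\nabla k|^2\mu .
\]
Thus $\lambda^{-1}\le C_V\beta(1+\tau_\beta)$. Together with \eqref{rl} and the upper bound, this proves (i).

\textbf{The limit.} Since $V$ is Lipschitz, $c_V\beta^{-(n-m)}\le\int\e^{-\beta U(x,y)}dy\le1$ for all $x$. Hence $-\beta^{-1}\log\mu\to U$ uniformly. Changing a potential by at most $\epsilon$ in the uniform norm changes its critical depth, and $\beta^{-1}$ times the logarithm of its Poincar\'e constant, by at most $4\epsilon$. Applying (c) to smooth approximations of $U$, we obtain $\beta^{-1}\log\lambda\to-\mathfrak d(U)$. Assertion (ii) now follows from (i) and \eqref{rl}. \qed

\subsection{Proof of Proposition~\ref{ex}}

Write $\mathsf c=\cos2\pi x$, $\mathsf s=\sin2\pi x$ and $\zeta=\cos2\pi y\in[-1,1]$, so that $V=-\mathsf c\zeta^2-\mathsf s\zeta$.

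\textbf{First step: the critical depth.} For $x\in[1/4,3/4]$, $V$ is convex in $\zeta$ and has a unique minimizer $\zeta_*(x)$, which goes continuously from $1$ to $-1$. For $|x|<1/4$, $V$ is concave in $\zeta$ and
\begin{equation}\label{Uex}
U=\mathsf c(1-\zeta^2)+|\mathsf s|-\mathsf s\zeta .
\end{equation}
Set $\zeta_*=1$ on $[0,1/4]$ and $\zeta_*=-1$ on $[3/4,1]$. The set $\{U=0\}$ is the union of the two curves $y=\pm(2\pi)^{-1}\arccos\zeta_*(x)$, $x\in[0,1]$. They meet, so this set is path connected.

From any point, we can move $y$ without increasing $U$ until either $U=0$, or $|x|<1/4$ and $\zeta=-\operatorname{sign}\mathsf s$. In the second case $U=2|\mathsf s|$, which decreases to $0$ when $x$ is moved to $0$. So any two points $z,z'$ are joined by a path on which $U\le\max(U(z),U(z'))$. This proves that $\mathfrak d(U)=0$.

\textbf{Second step: a slow mode.} Let $\vartheta$ be a smooth odd function with $|\vartheta|\le1$ and $\vartheta=1$ on $[1/2,1]$. Let $\chi$ be smooth, equal to $1$ for $|x|\le1/16$ and to $0$ for $1/8\le|x|\le1/2$. Take $k=\chi(x)\vartheta(\zeta)$. In the unprojected case,
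\[
\mathcal E(k)=\int|\partial_yk|^2\mu+\int(\chi')^2\Var_x(\vartheta(\zeta))\,dx .
\]
By \eqref{Uex}, $U\ge0.53$ if $|x|\le1/8$ and $|\zeta|\le1/2$. This region contains the support of $\partial_yk$. If $1/16\le|x|\le1/8$ and $\zeta\operatorname{sign}\mathsf s\le-1/2$, then $U\ge\frac32\sin\frac\pi8\ge0.53$ as well. So, on the support of $\chi'$, we have $\vartheta(\zeta)=\operatorname{sign}\mathsf s$ wherever $U<0.53$. Since $\mu\le C_V\beta\e^{-\beta U}$, we obtain
\[
\mathcal E(k)\le C_V\beta\e^{-0.53\beta}.
\]
The density $\mu(0,\cdot)$ is proportional to $\e^{\beta\zeta^2}$. By symmetry $\vartheta(\zeta)$ has mean zero under it, and $\Var_0(\vartheta(\zeta))\ge2/3$. For $|x|\le1/\beta$ we have $\mu(x,\cdot)\ge c_V\mu(0,\cdot)$. Hence $\int\Var_x(k)\,dx\ge c_V/\beta$ for $\beta\ge16$, and Lemma~\ref{lin} gives $\tau_\beta\ge\e^{\beta/2}$ for large $\beta$. Testing the Poincar\'e inequality of $\mu(0,\cdot)$ with $\vartheta(\zeta)$ gives the bound on $R_{\rm cond}$. \qed

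\begin{remark}
For the two-channel potential $V=-\cos(2\pi x)\cos^2(2\pi y)$, the constant $R_{\rm cond}$ is again exponentially small. On the doubled torus $(\R/2\mathbb Z)\times\T$, the set $\{U=0\}$ is path connected and can be reached from every point by descent in $y$. Arguing as in \eqref{rl} and (c), and extending test functions by even reflection, we see that $[\mathcal H_2]$ holds on $\Omega=[-1/2,1/2]$ with $R=\e^{-o(\beta)}$. Theorems~\ref{th1} and~\ref{th3} thus give convergence in time $\e^{o(\beta)}$, even without projection.
\end{remark}

\section{A-priori estimates and convergence of the particle system}\label{s5}

We take again $\beta=1$. We write $X\lesssim Y$ if $X\le CL^CY$, and $O(Y)$ for a quantity whose absolute value is $\lesssim Y$. The letter $\Lambda$ stands for constants of the form $C(L/R)^C$. For a density $\psi$, we set $J=1+I$ and $j=\rho\phi_\psi=\int F\psi\,dy$.

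\subsection{Dissipation for an arbitrary marginal}

\begin{lemma}\label{reg}
Let $\psi$ be a smooth positive probability density and $q=2m/(2m-1)$. Then
\begin{equation}\label{reg1}
\|\rho\|_q\lesssim J^{1/4},\qquad\|\nabla\rho\|_1+\|\nabla j\|_1\lesssim J^{1/2},\qquad\int|\nabla g|^2\rho\lesssim J .
\end{equation}
Moreover, for every vector field $v$ on $\T^m$ with $|v|\le2L$,
\begin{equation}\label{reg2}
\int|\Pi v|^2\rho\lesssim J^{1/4}\|v\|_1^{1/(2m)}.
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{score}, $\oI\lesssim J$. The Gagliardo-Nirenberg inequality for $\sqrt\rho$ gives $\|\rho\|_q\le C(1+\oI)^{1/4}$, which is the first bound. The second one follows from $|\nabla_x\log\psi|\le|s|+2L$. Next, $\nabla\phi_\psi$ is the conditional mean of $\nabla_xF$ plus the conditional covariance of $F$ and $\nabla_x\log\psi$. Hence
\[
|\nabla\phi_\psi|^2\rho\lesssim\rho+\int|s|^2\psi\,dy .
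\]
For $\psi=\mu$ this gives $|\nabla^2A|\lesssim1$, and the third bound follows. Finally,
\[
\int|\Pi v|^2\rho\le\|\rho\|_q\|\Pi v\|_{4m}^2\le C\|\rho\|_q\|v\|_{4m}^2\lesssim J^{1/4}\|v\|_1^{1/(2m)}.\qedhere
\]
\end{proof}

\begin{lemma}\label{robust}
There is $\kappa=cRL^{-m-3}\le1$ such that every smooth positive probability density satisfies
\[
\int s\cdot(s-b)\,\psi\ge\kappa I-CL^C(\delta J)^{1/2}.
\]
\end{lemma}

\begin{proof}
Let $\vartheta$ be the continuous function which equals $p-1$ for $p\in[1/2,3/2]$, vanishes outside $[1/4,2]$, and is affine on the two remaining intervals. Then
\[
\int g\cdot\nabla\rho=-\int\vartheta(\rho)\dv g+\int_{\{|\rho-1|\ge1/2\}}\big(1-\vartheta'(\rho)\big)\,g\cdot\nabla\rho .
\]
We have $\int\vartheta(\rho)^2/\rho\le4\delta$ and $\int_{\{|\rho-1|\ge1/2\}}\rho\le3\delta$. By the Cauchy-Schwarz inequality, \eqref{reg1} and $\oI\lesssim J$, both terms are $O((\delta J)^{1/2})$. By \eqref{cz} with $p=8m$ and \eqref{reg1},
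\begin{equation}\label{weight}
\int|\rho-1|\big(|b|^2+|u|^2\big)\le\delta^{1/2}\Big(\int(\rho+1)\big(|b|^2+|u|^2\big)^2\Big)^{1/2}\lesssim(\delta J)^{1/2}.
\end{equation}
Thus $\mathcal R=O((\delta J)^{1/2})$.

Next we use \eqref{weight}, the bound $\|b\|_2^2\le\|g\|_2^2\le\int|g|^2\rho+4L^2\delta$, and \eqref{pinsker}:
\[
I\le2D+2\int|b|^2\rho\le2D+8L^2\min(E,1)+O\big((\delta J)^{1/2}\big).
\]
Take $\theta=1$ in Proposition~\ref{key}. Whether $\delta\le\eta$ or not, we get
\[
\min(E,1)\le\frac{\e D}{2R\eta}+\frac\delta\eta .
\]
Hence $I\le D/\kappa+O((\delta J)^{1/2})$, and we conclude by \eqref{diss}.
\end{proof}

\subsection{The conditional law of one replica}

The coefficients of \eqref{part} are smooth, so $\Psi_t$ is smooth, positive and exchangeable. Fix $t$ and set
\[
s_1=\nabla_{z^1}\log\frac{\Psi_t}{\mu^{\otimes N}}(Z^1,\dots,Z^N),\qquad H_N=\frac1NH(\Psi_t|\mu^{\otimes N}),\qquad I_N=\E|s_1|^2,\qquad J_N=1+I_N .
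\]
By tensorization, $I_N\ge2RH_N$.

Let $\mathcal G$ be the $\sigma$-field generated by the positions at time $t$ of the last $N'=\lfloor N/2\rfloor$ replicas. From now on, $\psi$ is \emph{the conditional density of $Z^1$ given $\mathcal G$}. The random quantities $\rho,s,b,\delta,I,J,j$ are those attached to this $\psi$. Differentiation under the integral sign gives
\begin{equation}\label{cond}
s(Z^1)=\E[s_1\,|\,Z^1,\mathcal G],\qquad\text{so that}\qquad\E I\le I_N .
\end{equation}
The mean relative entropies of $Z^{i+1}$ given $Z^1,\dots,Z^i$, with respect to $\mu$, are nonnegative and nondecreasing in $i$. Their sum over $0\le i<N$ is $NH_N$. Therefore
\begin{equation}\label{chain}
\E H(\psi|\mu)\le2H_N .
\end{equation}
Finally, let $r=N^{-1}\sum_iK(\cdot-X^i)$ be the smoothed histogram. It is a probability density and $r\ge\alpha$.

\begin{lemma}\label{samp}
There is $a>0$, depending only on $m$, such that for $\alpha=N^{-a}$,
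\begin{equation}\label{samp1}
\E\|B[\nu^N]-B[\psi]\|_\infty^2+\E\|r-K*\rho\|_\infty^2+\frac{\|K\|_2^2+\|\nabla K\|_2^2}{\alpha N}\lesssim\alpha .
\end{equation}
Moreover,
\begin{equation}\label{samp2}
\|K*\rho-\rho\|_1\lesssim\alpha J^{1/2},\qquad\|\Phi[\psi]-\phi_\psi\|_1\lesssim\delta+\alpha J^{1/2},\qquad\|\nabla\Phi[\psi]\|_1\lesssim\alpha^{-1}J^{1/2}.
\end{equation}
\end{lemma}

\begin{proof}
Let $\nu'$ and $\nu''$ be the empirical measures of the last $N'$ replicas and of the other ones. For a bounded function $\chi$, exchangeability gives
\[
\E|\nu'(\chi)-\nu''(\chi)|^2=\Big(\frac1{N'}+\frac1{N-N'}\Big)\E\big[\chi(Z^1)^2-\chi(Z^1)\chi(Z^2)\big]\le\frac CN\|\chi\|_\infty^2 .
\]
It also gives $\psi(\chi)-\nu'(\chi)=\E[\nu''(\chi)-\nu'(\chi)\,|\,\mathcal G]$. As $\nu^N$ is a convex combination of $\nu'$ and $\nu''$, we obtain
\[
\E|\nu^N(\chi)-\psi(\chi)|^2\le\frac CN\|\chi\|_\infty^2 .
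\]
We apply this to the derivatives in $x$ of order at most $m$ of $K(x-\cdot)$ and $K(x-\cdot)F$, and we integrate in $x$. This gives
\[
\E\|r-K*\rho\|_{W^{m,2}}^2+\E\|r\Phi[\nu^N]-K*j\|_{W^{m,2}}^2\lesssim\alpha^{-C}/N .
\]
Now
\[
\Phi[\nu^N]-\Phi[\psi]=r^{-1}\big(r\Phi[\nu^N]-K*j\big)-r^{-1}\Phi[\psi]\,(r-K*\rho),
\]
and the $C^m$ norms of $r^{-1}$ and $\Phi[\psi]$ are $O(\alpha^{-C})$. Moreover, $\Pi$ is a contraction on $W^{m,2}(\T^m)$, which embeds in $L^\infty$. The left-hand side of \eqref{samp1} is therefore $O(\alpha^{-C_1}/N)$, where $C_1$ depends only on $m$. We take $a=1/(C_1+1)$.

By \eqref{reg1} and the definition of $K$, $\|K*\rho-\rho\|_1+\|K*j-j\|_1\lesssim\alpha J^{1/2}$. The last two bounds in \eqref{samp2} then follow from $|\Phi[\psi]|\le L$, $|\phi_\psi|\le L$ and the identities
\[
\rho\,(\Phi[\psi]-\phi_\psi)=(\rho-K*\rho)\Phi[\psi]+K*j-j,\qquad\nabla\Phi[\psi]=\frac{K*\nabla j-\Phi[\psi]\otimes(K*\nabla\rho)}{K*\rho}.\qedhere
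\]
\end{proof}

\subsection{Flatness of the histogram}

\begin{lemma}\label{flat}
The function $S(t)=\E\int r\log r$ satisfies $S(0)\le H_0+O(\alpha)$ and
\[
\frac{dS}{dt}\le-4\pi^2S+O\big(\alpha^{1/(2m)}J_N\big).
\]
\end{lemma}

\begin{proof}
At time $0$ the replicas are independent and $\E r=K*\op_0$. Hence
\[
S(0)\le\int\E r\log\E r+\int\frac{\Var(r)}{\E r}\le H_0+\frac{\|K\|_2^2}{\alpha N}.
\]
Write $\Phi=\Phi[\nu^N]$ and $B=B[\nu^N]$. By It\^o's formula,
\[
dr=\big(\Delta r+\dv(r(\Phi-B))+\dv\Gamma\big)dt-\frac{\sqrt2}N\sum_i\nabla K(\cdot-X^i)\cdot dW^i,
\]
where $\Gamma(x)=N^{-1}\sum_iK(x-X^i)\big(B(x)-B(X^i)\big)$. Since $\Phi-B$ is divergence free, the second term does not contribute to the entropy of $r$. It\^o's formula and Young's inequality then give
\[
\frac{dS}{dt}\le-\frac12\E\int\frac{|\nabla r|^2}r+\frac12\E\int\frac{|\Gamma|^2}r+\frac{\|\nabla K\|_2^2}{\alpha N}.
\]
The first term is at most $-4\pi^2S$ and the last one is $O(\alpha)$. For the second term we use the Cauchy-Schwarz inequality and exchangeability, then \eqref{samp1}, and then \eqref{reg2}:
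\begin{align*}
\E\int\frac{|\Gamma|^2}r&\le\E\int K(\xi)\,|B(X^1+\xi)-B(X^1)|^2d\xi\\
&\lesssim\alpha+\E\iint K(\xi)\,|B[\psi](x+\xi)-B[\psi](x)|^2\rho(x)\,dx\,d\xi\\
&\lesssim\alpha+\E\Big[J^{1/4}\int K(\xi)\,\|\Phi[\psi](\cdot+\xi)-\Phi[\psi]\|_1^{1/(2m)}d\xi\Big].
\end{align*}
In the last integral, the constant part of $K$ contributes $O(\alpha)$. The Gaussian part has width $\alpha^2$, so by \eqref{samp2} it contributes $O((\alpha J^{1/2})^{1/(2m)})$. Since $\E J\le J_N$, the lemma follows.
\end{proof}

\subsection{Proof of Theorem~\ref{th3}}

\textbf{First step: the entropy inequality.} The Fokker-Planck equation for $\Psi_t$ gives
\[
\frac{dH_N}{dt}=-I_N+\E\big[s_1\cdot(B[\nu^N]-\nabla A)(X^1)\big].
\]
We split $B[\nu^N]-\nabla A=b+(B[\nu^N]-\Pi\phi_\psi)$. By \eqref{cond}, $\E[s_1\cdot b(X^1)]=\E\int s\cdot b\,\psi$. Hence
\[
\frac{dH_N}{dt}=-(I_N-\E I)-\E\int s\cdot(s-b)\psi+\E\big[s_1\cdot(B[\nu^N]-\Pi\phi_\psi)(X^1)\big].
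\]
Since $\E I\le I_N$ and $\kappa\le1$, Lemma~\ref{robust} yields
\begin{equation}\label{HN}
\frac{dH_N}{dt}\le-\kappa I_N+O\big((J_N\,\E\delta)^{1/2}\big)+J_N^{1/2}\Big(\E\big|(B[\nu^N]-\Pi\phi_\psi)(X^1)\big|^2\Big)^{1/2}.
\end{equation}
Let $\omega=\min(1,\alpha+S)^{1/2}$. We have $\delta\le2$ and
\[
\delta\le\|\rho-K*\rho\|_1+\|K*\rho-r\|_1+\|r-1\|_1 .
\]
By Lemma~\ref{samp} and Pinsker's inequality, $\E(\delta+\alpha J^{1/2})\lesssim\omega J_N^{1/2}$. By Lemma~\ref{samp}, \eqref{reg2} and H\"older's inequality,
\[
\E\big|(B[\nu^N]-\Pi\phi_\psi)(X^1)\big|^2\lesssim\alpha+\E\big[J^{1/4}(\delta+\alpha J^{1/2})^{1/(2m)}\big]\lesssim\omega^{1/(2m)}J_N^{1/2}.
\]
The last two terms of \eqref{HN} are thus $O(\omega^{1/(4m)}J_N^{3/4})$. As $\omega\le1$, Young's inequality gives
\begin{equation}\label{HN2}
\frac{dH_N}{dt}\le-\frac\kappa2I_N+\Lambda\omega^{1/(4m)}\le-\kappa RH_N+\Lambda\omega^{1/(4m)}.
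\end{equation}

\textbf{Second step: integration.} We have $H_N(0)=H_0$. Using only $\omega\le1$ in \eqref{HN2}, we first get $H_N\le H_0+\Lambda$, and then $\int_t^{t+1}J_N\le\Lambda(1+H_0)$ for all $t$. By Lemma~\ref{flat},
\[
S(t)\le\Lambda(1+H_0)\big(\e^{-4\pi^2t}+\alpha^{1/(2m)}\big).
\]
Hence $\omega^{1/(4m)}\le\Lambda(1+H_0)\big(\e^{-t/m}+\alpha^{1/(16m^2)}\big)$. We insert this in \eqref{HN2} and apply Gronwall's lemma:
\begin{equation}\label{HN3}
H_N(t)\le\Lambda(1+H_0)\big(\e^{-t/\Lambda}+\alpha^{1/(16m^2)}\big).
\end{equation}

\textbf{Third step: the mean force.} We write
\[
\Phi[\psi]-\nabla A=(1-K*\rho)\Phi[\psi]+K*(j-\nabla A)+(K*\nabla A-\nabla A).
\]
Since $j-\nabla A=\int F(\psi-\mu)\,dy$ and $|\nabla^2A|\lesssim1$, the $L^1$ norm of this function is $O(\|\psi-\mu\|_1+\alpha)$. The function is also bounded by $2L$. As $\Pi$ is a contraction on $L^2$ which fixes $\nabla A$, we deduce from \eqref{samp1}, Pinsker's inequality and \eqref{chain} that
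\[
\E\|B[\nu^N]-\nabla A\|_2^2\lesssim\alpha+\E\|\psi-\mu\|_1\lesssim\alpha+H_N^{1/2}.
\]
Together with \eqref{HN3}, this proves the theorem with $\gamma=a/(32m^2)$. \qed

\appendix
\section{Proofs of the preliminary lemmas}

\subsection{Proof of Lemma~\ref{wp}}

We use mild solutions, as in \cite{ALT}. In this proof the constants may depend on all the data. The operator $\Pi$ is bounded on H\"older spaces. So, for every noninteger $\sigma>0$, the map $\mathcal F(\psi)=\psi(\nabla V-\Pi\phi_\psi)$ is smooth from $\{\psi\in C^\sigma(\T^n):\op>0\}$ to $C^\sigma$. It is bounded and Lipschitz on sets where $\|\psi\|_{C^\sigma}$ and $1/\op$ are bounded. Consider
\begin{equation}\label{mild}
\psi(t)=\e^{t\Delta}\psi_0+\int_0^t\e^{(t-t')\Delta}\dv\mathcal F(\psi(t'))\,dt'.
\end{equation}
The operator $\e^{t\Delta}\dv$ has norm at most $Ct^{-1/2}$ on $C^{1/2}$. The contraction principle gives a unique maximal solution in $C^{1/2}$. From $C^\sigma$ to $C^{\sigma+1/3}$ the norm is at most $Ct^{-2/3}$, so by iteration the solution is smooth. It is positive by the maximum principle, and $\op\ge\min\op_0$ by \eqref{evol}.

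By \eqref{cz}, $\|\mathcal F(\psi)\|_p\le C_p\|\psi\|_\infty$. From $L^p$ to $C^{1/2}$, the norm of $\e^{t\Delta}\dv$ is at most $Ct^{-3/4-n/(2p)}$, which is integrable at $0$ for $p>2n$. The singular Gronwall lemma then bounds $\|\psi(t)\|_{C^{1/2}}$ on bounded time intervals. So the solution is global.

The density $\mu$ is a stationary solution. The linearization of \eqref{mild} at $\mu$ is a Volterra equation with an integrable kernel. It is uniquely solvable in $C([0,T],C^{1/2})$, and its solution with initial value $\mu h_0$ is smooth by the same iteration. The expansion in $\varepsilon$ follows from the implicit function theorem. \qed

\subsection{Proof of Lemma~\ref{nash}}

This is Nash's argument \cite{Nash}; see also \cite{LMM}. Let $v$ be a solution of $\partial_tv=\Delta v+\dv(vu)$ with mean zero, such as $\rho-1$. Then $\|v\|_1$ is nonincreasing. Since $\dv u=0$, we have $\frac d{dt}\|v\|_2^2=-2\|\nabla v\|_2^2$. Nash's inequality $\|v\|_2^{2+4/m}\le C\|\nabla v\|_2^2\|v\|_1^{4/m}$ and Poincar\'e's inequality give, for $t'<t$,
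\[
\|v(t)\|_2\le C(t-t')^{-m/4}\|v(t')\|_1,\qquad\|v(t)\|_2\le\e^{-4\pi^2(t-t')}\|v(t')\|_2 .
\]
The adjoint equation has the same form, so by duality $\|v(t)\|_\infty\le C(t-t')^{-m/4}\|v(t')\|_2$. The constants do not depend on $u$. The lemma follows by composing the three bounds, since $\|\rho(0)-1\|_1\le2$. \qed

\end{document}
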